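\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\imp}{\mathbin\Rightarrow}
\newcommand{\dimp}{\mathbin\Leftarrow}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathsf F}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\pdl}{\mathsf{PDL}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\Next}{\operatorname{\mathsf{Next}}}
\newcommand{\Min}{\operatorname{\mathsf{Min}}}
\newcommand{\Max}{\operatorname{\mathsf{Max}}}
\newcommand{\Sig}{\mathbb S}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{G\"odel--Dummett temporal logic with fixed points}
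\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the linear-time and modal $\mu$-calculi over real-valued G\"odel--Dummett logic. Aguilera, Di\'eguez, Fern\'andez-Duque and McLean proved that G\"odel linear temporal logic is \textsc{pspace}-complete, and suggested that their methods might reach these calculi. We extend their bound to a strictly more expressive `tame' fragment, which has past operators, co-implication and arbitrary alternation of fixed points. The tame modal fragment is \textsc{exptime}-complete, and so is G\"odel $\pdl$, over crisp or fuzzy frames. We then show that the unrestricted calculi are not recursively axiomatisable. For the future linear-time calculus and the modal calculus, validity is $\Pi^0_1$-complete, with or without co-implication: every falsifiable formula has a finite quasimodel, but its size has no computable bound. With past operators and co-implication, validity is $\Pi^1_2$-complete.
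\end{abstract}

\section{Introduction}

G\"odel--Dummett logic assigns degrees of truth in $[0,1]$, and its connectives depend only on the order of these degrees. This makes it an attractive base for reasoning about vague properties that change over time. Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM} studied its linear temporal extension $\gtl$, with past and future tenses and co-implication. They proved that $\gtl$ is \textsc{pspace}-complete and gave it a complete calculus. They closed by suggesting that their techniques might apply to the linear-time $\mu$-calculus, $\pdl$, $\mathsf{CTL}^*$ and the modal $\mu$-calculus.

We settle the decision problem for three of these four logics. The answer depends on whether recursion may pass through an implication. We call a formula \emph{tame}, roughly, if this does not happen, or happens only as it does in $\pdl$. Validity is complete for the following classes.
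\begin{center}
\begin{tabular}{lll}
 & tame formulas & all formulas\\\hline
linear time, future only & \textsc{pspace} & $\Pi^0_1$\\
linear time, with past & \textsc{pspace} & $\Pi^1_2$\\
branching time & \textsc{exptime} & $\Pi^0_1$
\end{tabular}
\end{center}
The first column is Theorem~\ref{thm:tame}. It strengthens the complexity theorem of \cite{ADFM}, and it covers G\"odel $\pdl$. The second column is Theorems~\ref{thm:pi01} and~\ref{thm:pi12}. It shows that neither decidability nor axiomatisability extends to the full calculi.

The lower bounds exploit the fact that an implication inside a fixed point can store a truth value and compare it with values arbitrarily far away. For the upper bounds we equip quasimodels with a game in which one player may choose the next truth degree, but loses if he keeps overriding a designated choice.

\subsubsection*{Related work}

Our quasimodels descend from those of \cite{ADFM}. Replacing truth values by their order type also underlies decision procedures for G\"odel modal and description logics \cite{CMRR,BDP}. Chopra and McLean \cite{CM} have announced work on G\"odel--Dummett $\mathsf{CTL}$. Pacheco \cite{Pacheco} gives games and non-wellfounded proofs for the constructive $\mu$-calculus, sketches a G\"odel--Dummett variant, and leaves decidability and Hilbert-style completeness for future work. He uses Kripke semantics with two relations, whereas our theorems concern real-valued semantics. Other intuitionistic fixed-point logics are treated in \cite{Zenger}.

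We use the signatures of Streett and Emerson \cite{SE}. The device of following the first threshold in an enumeration comes from proofs of positional determinacy \cite{EJ}. Well-quasi-orders were applied to intuitionistic temporal quasimodels in \cite{FD}. Our lower bounds are in the spirit of those for logics with a register \cite{DL}, and of encodings that are only required to be correct eventually \cite{BKSZ}.

\subsubsection*{Structure of the article}

Sections~\ref{sec:syntax} and~\ref{sec:games} introduce the logics and their evaluation games. Section~\ref{sec:quasi} defines quasimodels, and Section~\ref{sec:sound} turns them into models. Sections~\ref{sec:narrow} and~\ref{sec:complexity} treat tame formulas. Section~\ref{sec:finite} constructs finite quasimodels for the unrestricted calculi. Sections~\ref{sec:undec} and~\ref{sec:past} prove undecidability; the reductions there need only Section~\ref{sec:syntax}.

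\section{Syntax and semantics}\label{sec:syntax}

Formulas are given by the grammar
\[\varphi,\psi := p \mid \bot \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\imp\psi \mid \varphi\dimp\psi \mid \mathsf O\varphi \mid \mu x.\varphi \mid \nu x.\varphi,\]
where $p$ and $x$ are variables. In \define{temporal} formulas $\mathsf O\in\{\X,\Y\}$, and in \define{modal} formulas $\mathsf O\in\{\Box,\Diamond\}$. A \define{future} formula is a temporal formula without $\Y$. The left argument of $\imp$ and the right argument of $\dimp$ are negative places. In $\mu x.\varphi$ and $\nu x.\varphi$, each free occurrence of $x$ in $\varphi$ must be positive, that is, lie within an even number of negative places.

We assume that no variable is both free and bound, and that each bound variable is bound by a unique subformula, its \define{binder}. The size of a formula is its number of distinct subformulas. We write $\neg\varphi$ for $\varphi\imp\bot$ and $\top$ for $\neg\bot$.

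\begin{definition}
Let $\Lambda$ be a complete chain with bounds $0<1$. A \define{model} over $\Lambda$ has a set $T$ of instants and a valuation $V(p,\cdot)\colon T\to\Lambda$ for each variable. In the temporal case $T=\mathbb Z$, and in the modal case $T$ carries a binary relation $R$. The symbols $\bot,\wedge,\vee$ denote $0,\min,\max$, and
\[(x\imp y)=\begin{cases}1&\text{if }x\le y\\ y&\text{otherwise,}\end{cases}\qquad
(x\dimp y)=\begin{cases}0&\text{if }x\le y\\ x&\text{otherwise.}\end{cases}\]
Further,
\begin{align*}
V(\X\varphi,t)&=V(\varphi,t+1), & V(\Box\varphi,t)&=\inf\nolimits_{tRt'}V(\varphi,t'),\\
V(\Y\varphi,t)&=V(\varphi,t-1), & V(\Diamond\varphi,t)&=\sup\nolimits_{tRt'}V(\varphi,t').
\end{align*}
Finally, $\mu$ and $\nu$ denote least and greatest fixed points in $\Lambda^T$. A formula is \define{valid} if it has value $1$ everywhere in every model over $[0,1]$.
\end{definition}

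We often write $\varphi(t)$ for $V(\varphi,t)$. The \define{approximants} of a fixed point are its usual transfinite iterates from $0$ or from $1$. All our arguments allow several relations $R$, each with its own modalities.

A \define{fuzzy frame} has instead $R\colon T^2\to[0,1]$, and
\[(\Box\varphi)(t)=\inf\nolimits_{t'}\,(R(t,t')\imp\varphi(t')),\qquad (\Diamond\varphi)(t)=\sup\nolimits_{t'}\min(R(t,t'),\varphi(t')).\]
Frames are crisp unless we say otherwise.

\begin{lemma}\label{lem:fuzzy}
Let $r$ be fresh, and obtain $\varphi^r$ from $\varphi$ by recursively replacing $\Box\psi$ by $\Box(r\imp\psi)$ and $\Diamond\psi$ by $\Diamond(r\wedge\psi)$. Then $\varphi$ is valid on fuzzy frames if and only if $\varphi^r$ is valid on crisp frames.
\end{lemma}

\begin{proof}
Given a crisp model, give each edge $(t,t')$ the weight $r(t')$, and non-edges the weight $0$. Then $\varphi$ takes the values that $\varphi^r$ had. Given a fuzzy model, form a crisp one on $T^2$ in which $(t,t')$ sees every $(t',t'')$. At $(t,t')$, let $r$ have value $R(t,t')$ and the other variables their values at $t'$. By induction, $\varphi^r(t,t')=\varphi(t')$.
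\end{proof}

The \define{graph} of $\varphi$ has an arrow from each subformula to its immediate subformulas, and from each bound variable to its binder. A \define{block} is a strongly connected component containing a cycle.

\begin{definition}\label{def:tame}
A formula is \define{tame} if each of its blocks $B$ satisfies one of the following.
\begin{itemize}
\item[(a)] No member of $B$ has main connective $\imp$ or $\dimp$, and $\X$ and $\Y$ are not both main connectives of members of $B$.
\item[(b)] The formula is modal, all main connectives in $B$ are among $\wedge,\vee,\imp,\Box,\nu$, and the antecedent of each implication in $B$ lies outside $B$.
\end{itemize}
\end{definition}

\begin{example}
Every $\gtl$ formula is tame, via $\G\varphi=\nu x.\varphi\wedge\X x$, $\varphi\mathbin{\mathsf U}\psi=\mu x.\psi\vee(\varphi\wedge\X x)$ and their mirror images. As usual $\F\varphi=\top\mathbin{\mathsf U}\varphi$. The formula $\nu x.p\wedge\X\X x$ is also tame. It has no equivalent in $\gtl$, even on two-valued valuations \cite{Wolper}.
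\end{example}

\begin{example}\label{ex:pdl}
In G\"odel $\pdl$, programs denote fuzzy relations. Choice is maximum, composition is sup--min composition, iteration is the supremum of all powers, and $\chi?$ gives $(t,t)$ the weight $\chi(t)$. Hence
\begin{align*}
[\pi;\pi']\psi&=[\pi][\pi']\psi, & [\pi\cup\pi']\psi&=[\pi]\psi\wedge[\pi']\psi,\\
[\chi?]\psi&=\chi\imp\psi, & [\pi^*]\psi&=\nu x.\psi\wedge[\pi]x.
\end{align*}
Diamonds obey the corresponding laws with $\vee$ and $\mu$, and $\langle\chi?\rangle\psi=\chi\wedge\psi$. This is a translation of linear size. Boxes give blocks of kind (b) and diamonds give blocks of kind (a). The same remains true after applying Lemma~\ref{lem:fuzzy}.
\end{example}

\section{Bi-relational validity and games}\label{sec:games}

A \define{bi-relational model} is a model over the chain of downsets of a nonempty linear order $W$. We call the elements of $W$ \define{thresholds}. The next lemma extends to fixed points the comparison of semantics in \cite[Section 3]{ADFM}.

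\begin{lemma}\label{lem:birel}
A formula is not valid if and only if it is falsified in a bi-relational model with $W$ countable.
\end{lemma}

\begin{proof}
Let $W$ be countable, and choose positive weights $\varepsilon_w$ with sum $1$. The map $A\mapsto\sum_{w\in A}\varepsilon_w$ embeds the downsets of $W$ in $[0,1]$ and preserves all suprema and infima. It therefore preserves all connectives and approximants, and turns a bi-relational countermodel into a real one.

Conversely, take a real countermodel. Let $N$ be a countable elementary submodel of a sufficiently large $H(\kappa)$ that contains the model and the falsifying instant. Choose a countable dense $W\subseteq(0,1)\setminus N$ and put $h(x)=\{w\in W\mid w<x\}$. This map is strictly increasing and preserves the bounds, so it preserves the binary connectives.

If a family $(x_i)_{i\in I}$ in $[0,1]$ belongs to $N$, then its supremum and infimum belong to $N$, hence not to $W$. By elementarity they are also the supremum and infimum over $I\cap N$. Thus
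\begin{equation}\label{eq:h}
h(\sup\nolimits_{I}x_i)=\bigcup\nolimits_{I\cap N}h(x_i),\qquad h(\inf\nolimits_{I}x_i)=\bigcap\nolimits_{I\cap N}h(x_i).
\end{equation}
We show by induction on $\psi$, for all valuations $V\in N$, that $h(V(\psi,t))$ is the value of $\psi$ at $t$ in the model on $T\cap N$ with valuation $h\circ V$. The modal cases follow from \eqref{eq:h}. For a fixed point, the sequence of approximants and its closure ordinal belong to $N$. By induction on ordinals $\lambda\in N$, using \eqref{eq:h} at limits, $h$ sends the $\lambda$th approximant to the approximant whose index is the order type of $\lambda\cap N$. At the closure ordinal both sequences have stabilised.
\end{proof}

A bi-relational model is also a classical Kripke model on $T\times W$, in which $p$ holds at $(t,w)$ when $w\in p(t)$. Here the modalities change only $t$. Let $\forall$ and $\exists$ be the modalities that range over all $w$ and keep $t$ fixed. We translate each subformula $\psi$ of $\varphi$ into classical $\mu$-calculus formulas $\psi^+$ and $\psi^-$.

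The translation $\psi^+$ fixes $\bot$ and the free variables of $\varphi$, renames each bound $x$ to $x^+$, and commutes with all operators except that
\[(\psi\imp\chi)^+=\chi^+\vee\forall(\psi^-\vee\chi^+),\qquad(\psi\dimp\chi)^+=\psi^+\wedge\exists(\psi^+\wedge\chi^-).\]
The formula $\psi^-$ is the De Morgan dual of $\psi^+$, with the superscripts of bound variables exchanged; $\X$ and $\Y$ are self-dual. By induction, $\psi^+$ defines $\{(t,w)\mid w\in\psi(t)\}$ and $\psi^-$ defines its complement. Indeed, the approximants are the same whether they are computed among downsets or among all sets.

We regard $\forall(\alpha\vee\beta)$ and $\exists(\alpha\wedge\beta)$ as binary connectives, and call such formulas \define{jumps}. The subformulas of $\varphi^-$ are then called \define{claims}. Their number $n$ is linear in the size of $\varphi$. Each claim is a jump, is \define{positive} (of the form $\psi^+$), or is \define{negative} (of the form $\psi^-$).

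The usual evaluation game has positions $(\alpha,t,w)$, with $\alpha$ a claim. Eloise moves at $\vee$ and $\Diamond$, and Abelard moves at $\wedge$ and $\Box$. The moves at $\X$ and $\Y$ are forced. A binder leads to its body, and a bound variable to its binder. At $\forall(\alpha\vee\beta)$, Abelard picks a new threshold and Eloise then picks $\alpha$ or $\beta$. At $\exists(\alpha\wedge\beta)$ the roles are exchanged.

Eloise wins at true literals and loses at false ones, and a player who cannot move loses. She wins an infinite play if it is \define{good}, meaning that the outermost variable visited infinitely often is a $\nu$-variable. She has a winning strategy exactly from the \define{true} positions, those where the claim holds when bound variables are read as their fixed points.

\begin{lemma}\label{lem:sig}
There are a well-order $\Sig$ with greatest element $\infty$, relations $\lhd_\alpha$ on $\Sig$, a map $\sigma$ from positions to $\Sig$, and a positional strategy $\zeta$, winning for Eloise from all true positions, such that:
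\begin{enumerate}
\item $\sigma<\infty$ exactly at the true positions.
\item If $\xi'\le\xi\lhd_\alpha\eta\le\eta'$, then $\xi'\lhd_\alpha\eta'$. Also $\xi\lhd_\alpha\infty$ always, and $\infty\lhd_\alpha\eta$ only if $\eta=\infty$.
\item If $\alpha_0,\alpha_1,\dots$ are the claims of an infinite play, $\xi_0<\infty$, and $\xi_{i+1}\lhd_{\alpha_i}\xi_i$ for all $i$, then the play is good.
\item Each move from $(\alpha,t,w)$ to $(\beta,t',w')$ that is consistent with $\zeta$ satisfies $\sigma(\beta,t',w')\lhd_\alpha\sigma(\alpha,t,w)$.
\item $\sigma(\alpha,t,w)$ is non-decreasing in $w$ for positive $\alpha$, and non-increasing for negative $\alpha$. At a jump, neither $\sigma$ nor $\zeta$ depends on the old threshold.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1--4 are the standard signature lemma \cite{SE,EJ}. Signatures are tuples of ordinals in lexicographic order, and $\lhd_\alpha$ compares them truncated at the priority of $\alpha$, strictly if $\alpha$ is a $\mu$-variable. We add $\infty$ for the false positions.

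For item 5, replace $\sigma(\alpha,t,w)$ by its minimum over $w'\ge w$ for positive claims, over $w'\le w$ for negative claims, and over all $w'$ for jumps. Let Eloise move as she did at a minimising $w'$. Positive claims are downward closed, negative claims are upward closed, and signs change only through jumps. Hence items 1 and 4 persist, and items 3 and 4 show that the new strategy wins.
\end{proof}

\section{Quasimodels}\label{sec:quasi}

\begin{definition}
A \define{quasimodel} is a directed multigraph, whose vertices are called \define{moments}, with the following data.
\begin{itemize}
\item Each moment $s$ has a finite nonempty chain $L_s$ of \define{levels}, and a downset of $L_s$ for each free variable of $\varphi$.
\item Each edge $e$ from $s$ to $s'$ has maps $f_e\colon L_s\to L_{s'}$ and $g_e\colon L_{s'}\to L_s$ such that
\[C_e=\{(l,f_e(l))\mid l\in L_s\}\cup\{(g_e(l'),l')\mid l'\in L_{s'}\}\]
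is a chain in the product order.
\end{itemize}
For temporal formulas the graph must be $\mathbb Z$ with successor. For future formulas we also allow any graph of out-degree one. The \define{width} is the supremum of the sizes $|L_s|$.
\end{definition}

The game on a quasimodel has positions $(\alpha,s,l)$. Its rules are as before, with levels for thresholds, except for the following moves, which we call \define{steps}.
\begin{itemize}
\item At $\Diamond$, Eloise picks an outgoing edge $e$, and the level becomes $f_e(l)$.
\item At $\Box$ or $\X$, Abelard picks an outgoing edge $e$ and a level $l'$ with $(l,l')\in C_e$. He \define{deviates} if $l'\ne f_e(l)$.
\item At $\Y$, he picks $l'$ with $(l',l)\in C_e$, where $e$ is the incoming edge. He deviates if $l'\ne g_e(l)$.
\end{itemize}
Eloise wins an infinite play if it is good, or if it has finitely many jumps and infinitely many deviations. The quasimodel \define{falsifies} $\varphi$ if she has a winning strategy from some position $(\varphi^-,s,l)$.

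\section{From quasimodels to bi-relational models}\label{sec:sound}

\begin{proposition}\label{prop:sound}
Let $\varphi$ be a modal formula, a future formula, or a tame temporal formula. If a quasimodel falsifies $\varphi$, then $\varphi$ is not valid.
\end{proposition}

\begin{proof}
We build a model with $W=\mathbb Q=\{w_0,w_1,\dots\}$. A \emph{chart} for $s$ is a monotone surjection $c\colon\mathbb Q\to L_s$ whose fibres have no endpoints. Let $e$ go from $s$ to $s'$, and let $F\subseteq\mathbb Q$ be finite. A chart $c'$ for $s'$ is an \emph{$(e,F)$-successor} of $c$ if $(c(w),c'(w))\in C_e$ for all $w$, and $c'(w)=f_e(c(w))$ for $w\in F$.

Such a chart always exists. Cut each fibre $c^{-1}(l)$ at irrationals into consecutive pieces, one for each $l'$ with $(l,l')\in C_e$, so that the piece for $f_e(l)$ contains all points of $F$ in the fibre. Send each piece to its $l'$. The resulting map is monotone because $C_e$ is a chain, and surjective because $C_e$ contains the pairs $(g_e(l'),l')$. Symmetrically, $(e,F)$-predecessors exist, with $g_e$ in place of $f_e$.

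Put $F_k=\{w_0,\dots,w_k\}$. In the modal case, the instants are the triples $(s,c,k)$ with $c$ a chart for $s$ and $k\in\mathbb N$. Such a triple sees $(s',c',k+1)$ whenever $c'$ is an $(e,F_k)$-successor of $c$ for some edge $e$ from $s$ to $s'$. In the temporal case, unwind the quasimodel with the falsifying moment at time $0$, and choose a chart there. Move outwards, taking an $(e,F_{|t|})$-successor from each $t\ge0$ and an $(e,F_{|t|})$-predecessor from each $t\le0$. (For future formulas the negative times are irrelevant.) In both cases, pull the valuation back along the charts.

Eloise plays on this model by copying her winning strategy in a shadow play on the quasimodel, with $w$ represented by $c(w)$. Abelard's moves have legal shadows. She can copy her choices at $\exists$ because charts are surjective. She can copy her choice of $e$ at $\Diamond$ by moving to an $(e,F_k\cup\{w\})$-successor, where $w$ is the current threshold. So she wins all finite plays.

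Consider an infinite play. If it has infinitely many jumps, then its shadow is good. Otherwise its threshold is eventually some fixed $w_i$. In the temporal case it also eventually moves in one direction only, since $\varphi$ is future or tame. After finitely many further steps, $w_i$ belongs to all the sets $F_k$ involved, and there are no more deviations. So again the shadow is good. The play has the same claims as its shadow, so Eloise wins it. Lemma~\ref{lem:birel} finishes the proof.
\end{proof}

\section{From bi-relational models to narrow quasimodels}\label{sec:narrow}

\begin{proposition}\label{prop:narrow}
If $\varphi$ is tame and not valid, then it is falsified by a quasimodel of width at most $3n+3$ and out-degree at most $n(3n+3)$, on which Eloise has a positional winning strategy.
\end{proposition}

\begin{proof}
Take a bi-relational countermodel with $W$ countable, and the strategy $\zeta$ of Lemma~\ref{lem:sig}. Enumerate $W$. For nonempty $l\subseteq W$, let $\tau(l)$ be the first element of $l$ in this enumeration.

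For $t\in T$ and $v\in W$, cut $W$ at the boundary of the truth set of each claim at $t$. Also cut on both sides of $v$, and on both sides of each threshold that $\zeta$ selects at an $\exists$-claim at $t$. This leaves at most $3n+3$ intervals. They are the levels of the moment $(t,v)$, and they inherit the valuation.

In the modal case, put an edge from $(t,v)$ to $(t',v')$ whenever $tRt'$. In the temporal case, fix one $v$ and join $(t,v)$ to $(t+1,v)$. Let $f_e(l)$ be the level of the target containing $\tau(l)$, and $g_e(l')$ the level of the source containing $\tau(l')$. The two intervals in each pair of $C_e$ intersect, so $C_e$ is a chain.

At level $l$, Eloise moves as $\zeta$ does at $\tau(l)$. If $\zeta$ selects the instant $t'$ at $\Diamond$, she takes the edge to $(t',\tau(l))$, so that the new level is $\{\tau(l)\}$. If $\zeta$ selects $w$ at $\exists$, she takes the level $\{w\}$. If Abelard picks $l'$ at $\forall$, she answers as $\zeta$ answers $\tau(l')$. Claims have constant truth value on levels, and levels related by $C_e$ intersect. Hence a play that starts with a true claim meets only true claims, and she wins all finite plays.

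An infinite play eventually stays among the claims coming from one block. There are three cases.

Suppose the block is of kind (a). Then there are finitely many jumps, so we may assume there are finitely many deviations. From some point on, every step from $l$ to $l'$ has $\tau(l)\in l'$, so $\tau(l')$ comes no later than $\tau(l)$ in the enumeration. Thus $\tau(l)$ is eventually constant. The rest of the play is a play of $\zeta$ from a true position, so it is good.

Suppose the block is of kind (b). The claims other than jumps eventually have constant sign, because antecedents lie outside the block. If they are positive, then all variables are $\nu$-variables and the play is good.

If they are negative, then all steps are $\Diamond$-steps and all jumps are $\exists$-jumps. So $\tau(l)$ changes only when $\zeta$ prescribes it, and again the play is eventually a play of $\zeta$.

Finally, in the modal case delete all edges that Eloise's strategy never selects. This only restricts Abelard.
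\end{proof}

\section{PSPACE and EXPTIME completeness}\label{sec:complexity}

We use three standard facts. A B\"uchi automaton with $m$ states has a complement whose states have size polynomial in $m$ and whose transitions can be checked in polynomial space \cite{SVW}. It also has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities \cite{Piterman}. A parity game with $N$ positions and $d$ priorities can be solved in time $N^{O(d)}$ \cite{GTW}.

\begin{theorem}\label{thm:tame}
Validity is \textsc{pspace}-complete for tame temporal formulas, and \textsc{exptime}-complete for tame modal formulas. G\"odel $\pdl$ is \textsc{exptime}-complete over crisp frames and over fuzzy frames.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:sound} and~\ref{prop:narrow}, it suffices to search for a quasimodel and a strategy as in the latter. We may unravel the quasimodel into a tree in the modal case, and index it by $\mathbb Z$ in the temporal case.

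Describe each moment by a \emph{letter} of polynomial length. It records the levels, the valuation, the outgoing edges with their maps, Eloise's choices, and a set of marked positions. We require that:
\begin{itemize}
\item some position with claim $\varphi^-$ is marked at the initial moment;
\item the marked positions are closed under moves consistent with her choices, and she does not lose immediately at any of them;
\item she wins all infinite plays from marked positions that are consistent with her choices.
\end{itemize}
The first two conditions involve only neighbouring letters. So does the third for plays that stay in one moment.

The winning condition is independent of prefixes. A play is lost exactly when it is not good and has either infinitely many jumps or finitely many deviations. So a B\"uchi automaton with polynomially many states can read a branch and guess a tail of a lost play along it. It stores the current claim and level, the guessed outermost $\mu$-variable, and a constant number of further bits.

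In the modal case, determinise and complement this automaton. Let one player supply letters and the other choose edges. The required tree exists exactly when the first player wins the resulting parity game, which has exponential size and polynomially many priorities. This gives \textsc{exptime}.

In the temporal case, a lost play eventually moves in one direction only. It therefore has a tail that runs outwards along one of the two half-lines. Guess the letter at $0$. For each half-line, search on the fly for an accepting lasso of the complement automaton that satisfies the local conditions. This takes nondeterministic polynomial space, and hence polynomial space.

For hardness, write a classical formula using $\wedge$, $\neg$, and either future tenses or program boxes. Replace each variable $p$ by $\neg\neg p$. The result takes only the values $0$ and $1$ and is evaluated classically, with an edge counted as present if its weight is positive. So the lower bounds for classical $\mathsf{LTL}$ \cite{SC} and $\pdl$ \cite{FL} transfer. Example~\ref{ex:pdl} gives the upper bounds for G\"odel $\pdl$ and the lower bound for tame modal formulas.
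\end{proof}

\section{From bi-relational models to finite quasimodels}\label{sec:finite}

We now drop tameness. Jumps may occur infinitely often, so levels must also remember signatures. We use the following consequence of the theory of better-quasi-orders \cite{Marcone}. If $\Sig$ is a well-order, then $\Sig^n$ with the coordinatewise order is a well-quasi-order, and so is the set of its downsets under inclusion.

\begin{proposition}\label{prop:finite}
Every modal or future formula that is not valid is falsified by a finite quasimodel.
\end{proposition}

\begin{proof}
Take a bi-relational model falsifying $\varphi$ at $t_0$, with $\sigma$ and $\zeta$ as in Lemma~\ref{lem:sig}. The \emph{profile} of $w$ at $t$ is $\pi_t(w)=(\sigma(\alpha,t,w))_\alpha\in\Sig^n$. Let $A_t$ be the set of profiles at $t$.

\medskip\noindent\emph{Moments.}
The pairs of downsets $({\downarrow}A_t,\ \Sig^n\setminus{\uparrow}A_t)$ are well-quasi-ordered by inclusion, so they have a finite basis. We obtain a finite $T_0\subseteq T$, which we may take to contain $t_0$, and a map $t\mapsto\hat t\in T_0$ such that
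\begin{equation}\label{eq:basis}
{\downarrow}A_{\hat t}\subseteq{\downarrow}A_t\qquad\text{and}\qquad{\uparrow}A_t\subseteq{\uparrow}A_{\hat t}.
\end{equation}
The moments are the elements of $T_0$.

\medskip\noindent\emph{Levels.}
Fix $t\in T_0$, and let $\pi_t(x_1),\dots,\pi_t(x_k)$ be the minimal profiles at $t$. By Lemma~\ref{lem:sig}(5), the sets $\{w\mid\pi_t(w)\ge\pi_t(x_i)\}$ are intervals, and they cover $W$. In the $i$th interval, the negative coordinates are constant to the right of $x_i$, so $\pi_t$ is non-decreasing there. Likewise it is non-increasing to the left of $x_i$. Hence $W$ splits into finitely many intervals $I$ on each of which $\pi_t$ is monotone. Refine them so that every claim has constant truth value on each $I$.

The profiles on $I$ form a chain. Choose $x_I\in I$ of least profile. By the pigeonhole principle, choose also $J_I\subseteq I$ whose profiles are cofinal in this chain, and on which $\zeta$ makes the same choices at all disjunctions and in answer to all $\forall$-claims.

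Each $I$ contributes two formally distinct levels, the \emph{sharp} level $\{x_I\}$ and the level $J_I$. Both inherit the valuation of $I$. Order the levels by their intervals. Within $I$, put the sharp level first if $\pi_t$ is non-decreasing on $I$, and last otherwise.

Let $\rho(\alpha,l)$ be the downset of $\Sig$ generated by $\{\sigma(\alpha,t,w)\mid w\in l\}$. It is non-decreasing in $l$ for positive $\alpha$, and non-increasing for negative $\alpha$. For downsets $A,B$, write $A\lhd_\alpha B$ if each $\xi\in A$ has some $\eta\in B$ with $\xi\lhd_\alpha\eta$.

\medskip\noindent\emph{Edges.}
In the modal case, consider each interval $I$ at $t$ and each $\Diamond$-claim true on $I$. Let $u$ be the instant that $\zeta$ selects for this claim at $(t,x_I)$, and add an edge $e$ from $t$ to $\hat u$. In the temporal case add one such edge, with $u=t+1$.

Let $D_e$ consist of the pairs $(l,l')$ such that $\rho(\beta,l')\lhd_\alpha\rho(\alpha,l)$ for all claims $\alpha$ of the form $\Box\beta$ or $\X\beta$. The claims $\alpha$ and $\beta$ have the same sign. So the monotonicity of $\rho$ shows that $D_e$ is closed under coordinatewise minimum and maximum.

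For both levels $l$ of any interval $I$ at $t$, let $f_e(l)$ be the least sharp level $\{y\}$ of $\hat u$ with $\pi_{\hat u}(y)\le\pi_u(x_I)$. One exists by \eqref{eq:basis}, and $(l,f_e(l))\in D_e$ by Lemma~\ref{lem:sig}(2,4).

The map $f_e$ is monotone. Otherwise there are intervals $I<I'$ with images $y>y'$. On positive coordinates, $\pi_{\hat u}(y')\le\pi_{\hat u}(y)\le\pi_u(x_I)$. On the others, $\pi_{\hat u}(y')\le\pi_u(x_{I'})\le\pi_u(x_I)$. This contradicts the choice of $y$.

Next, let $l'$ be any level of $\hat u$. By \eqref{eq:basis}, each $y\in l'$ has some $w$ with $\pi_{\hat u}(y)\le\pi_u(w)$. Since the profiles on $l'$ form a chain, these $w$ can all be taken from a single interval $I$ at $t$. Then $(J_I,l')\in D_e$.

Start with the graph of $f_e$, which is a chain in $D_e$, and extend it as follows. If $l'$ is not yet a second coordinate, take a pair $(l,l')\in D_e$. Form its maximum with the last pair of the chain whose second coordinate is below $l'$. Then form the minimum with the first pair whose second coordinate is above $l'$. (Omit either operation if there is no such pair.) The result belongs to $D_e$, has second coordinate $l'$, and is comparable with the whole chain, so we may add it. When all levels are covered, choose $g_e$ inside this chain. Then $C_e\subseteq D_e$.

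\medskip\noindent\emph{The strategy.}
At $\vee$ and $\forall$, Eloise makes the common choice of $\zeta$ on the relevant level. At $\exists$, she takes the sharp level of the interval containing the choice of $\zeta$. At $\Diamond$, she takes the edge made for that claim and the current interval. By construction, every move from $(\alpha,l)$ to $(\beta,l')$ satisfies
\[\rho(\beta,l')\lhd_\alpha\rho(\alpha,l).\]
Start at a level of $t_0$ where $\varphi^-$ is true. Then $\infty$ never enters these downsets, so all claims met are true and she wins the finite plays.

Let $\alpha_i$ and $\rho_i$ be the claims and downsets along an infinite play. Suppose infinitely many $\rho_i$ have a greatest element. Let $\xi_i$ be that element at those indices. Between two consecutive such indices, work backwards to choose $\xi_i\in\rho_i$ with $\xi_{i+1}\lhd_{\alpha_i}\xi_i$. By Lemma~\ref{lem:sig}(2), this relation also holds at the earlier of the two indices. So the play is good by Lemma~\ref{lem:sig}(3).

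A greatest element exists at every jump, where $\sigma$ is constant. It also exists after every step that is not a deviation, since the level is then sharp. We may therefore assume that there are finitely many jumps and finitely many such steps. If there are infinitely many deviations, Eloise wins. Otherwise the play eventually stays at one level. It is then a play of $\zeta$ at any threshold of that level, and so is good.
\end{proof}

\begin{corollary}\label{cor:upper}
Validity is in $\Pi^0_1$ for future formulas, and for modal formulas over crisp or fuzzy frames.
\end{corollary}

\begin{proof}
The game on a finite quasimodel is a finite game with a Muller condition, so its winner is computable \cite{GTW}. Enumerate the finite quasimodels, and apply Propositions~\ref{prop:sound} and~\ref{prop:finite} and Lemma~\ref{lem:fuzzy}.
\end{proof}

\section{Undecidability}\label{sec:undec}

Given a finite set of Wang tiles with a distinguished colour, white, the \define{rectangle problem} asks whether some rectangle can be tiled with all its boundary edges white. It is $\Sigma^0_1$-complete, by the usual encoding of Turing machine runs as tilings (see \cite{vEB}).

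Call a formula \define{crisp} if it takes only the values $0$ and $1$. Using formulas $\neg\neg p$ as atoms, any classical $\mathsf{LTL}$ statement can be expressed by a crisp formula. Take such atoms for the tiles, and another called $\en$. If $\en$ holds infinitely often, it cuts the non-negative instants into finite \define{rows} $0,1,2,\dots$, each finishing at an instant where $\en$ holds. With $z$ fresh each time, put
\begin{align*}
\Next\theta&=\mu z.(\en\wedge\X\theta)\vee(\neg\en\wedge\X z),\\
\Min\theta&=\Next\nu z.\theta\wedge(\en\vee\X z),\\
\Max\theta&=\Next\mu z.\theta\vee(\neg\en\wedge\X z).
\end{align*}
Throughout row $k$, the formulas $\Min\theta$ and $\Max\theta$ give the minimum and maximum of $\theta$ on row $k+1$.

Let $\chi_0$ be a crisp formula stating that:
\begin{itemize}
\item each instant carries exactly one tile, and $\en$ holds infinitely often;
\item the tiles in each row match horizontally, with white at both ends;
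\item infinitely many rows have an entirely white south side.
\end{itemize}
Let $N_c$ and $S_c$ be crisp formulas saying that the current north or south colour is $c$.

It remains to make consecutive rows match. We use two real-valued variables $a$ and $b$. The values of $a$ divide $[0,1]$ into one interval for each instant of a row, and $b$ points to an interval of the next row. Put $u=\en\vee\X a$, and define
\begin{align*}
\Phi&=\mu x.\nu y.\ \Min(a\vee(b\imp y))\wedge\Min(u\vee(b\imp x))\\
&\qquad\qquad\wedge\bigwedge\nolimits_c\bigl(\neg N_c\vee\Min(a\vee S_c\vee(b\imp x))\bigr),\\
\Psi&=\nu x.\mu y.\ \Max(u\wedge(b\imp y))\vee\Max(a\wedge(b\imp x)).
\end{align*}
Write $\theta\prec b$ for $(b\imp\theta)\imp b$. Its value is $1$ if $\theta<b$, and $b$ otherwise. Let $\chi_1$ be the conjunction of
\begin{gather*}
\en\imp\X\neg a,\qquad a\imp u,\qquad \en\vee(b\imp\X b),\\
(\Max b)\prec b,\qquad b\imp\Phi,\qquad\Psi\prec b.
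\end{gather*}
Finally, let
\[\varphi=(\chi_0\wedge\G\chi_1)\imp\F(a\vee b).\]

\begin{lemma}\label{lem:honest}
If some rectangle can be tiled, then $\varphi$ is not valid.
\end{lemma}

\begin{proof}
Stack copies of the rectangle, and let $m$ be its width. Write $(k,j)$ for the $j$th instant of row $k$, where $1\le j\le m$. Put
\[\beta(k,j)=2^{-k-3}(1+j/m)\qquad(k\ge-1,\ 0\le j\le m),\]
so that $\beta(k,0)=\beta(k+1,m)$. Let $b(k,j)=\beta(k,j)$. Let $a(k,1)=0$, and $a(k,j)=\beta(k-1,j-1)$ for $j>1$. Then $\F(a\vee b)\le1/2$, while $\chi_0$ and the first four conjuncts of $\chi_1$ have value $1$. Also $u(k+1,j)=\beta(k,j)$ for $j<m$. It remains to show that $\Psi<b\le\Phi$. Below, $s=(k,i)$ and $t=(k+1,i')$.

We prove $\Phi\ge b$ on column $j$ by induction on $j$. Let $x=\Phi$. Let $y$ equal $b$ on columns at most $j$, and $0$ elsewhere. Suppose $i\le j$.
\begin{itemize}
\item If $i'>i$, then $u(t)\ge a(t)\ge b(s)$.
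\item If $i'=i$, then $b\imp y$ is $1$ at $t$, we have $u(t)\ge b(s)$, and the south colour of $t$ is the north colour of $s$.
\item If $i'<i$, then $b\imp y$ and $b\imp x$ are both $1$ at $t$, the latter by induction.
\end{itemize}
So the body of $\Phi$ is at least $y$. Hence $y$ lies below the inner greatest fixed point, which is $\Phi$.

We prove $\Psi(k,j)\le\beta(k,j-1)$ by downward induction on $j$. Let $x=\Psi$. Let $y(k,i)=\beta(k,i-1)$ for $i\ge j$, and $y=1$ elsewhere. Suppose $i\ge j$.
\begin{itemize}
\item If $i'<i$, then $a(t)\le u(t)\le y(s)$.
\item If $i'=i$, then $a(t)\le y(s)$ and $(b\imp y)(t)=y(t)\le y(s)$.
\item If $i'>i$, then $x(t)\le y(t)<b(t)$ by induction, so both implications are at most $y(t)\le y(s)$ at $t$.
\end{itemize}
So the body of $\Psi$ is at most $y$. Hence $y$ lies above the inner least fixed point, which is $\Psi$.
\end{proof}

\begin{lemma}\label{lem:cheat}
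If $\varphi$ is not valid, then some rectangle can be tiled.
\end{lemma}

\begin{proof}
Suppose $\varphi(0)<1$, and let $\gamma$ be the value of $\F(a\vee b)$ at $0$. Then $\chi_0$ holds at $0$, and at all non-negative instants we have $\chi_1>\gamma$ and $a,b\le\gamma$. Consequently $a$ and $b$ are non-decreasing within each row, $a=0$ at the start of each row after the first, and
\[\Max b<b,\qquad\Psi<b\le\Phi.\]

For $s$ in row $k$, let $f(s)$ be the last instant $t$ of row $k+1$ with $a(t)<b(s)$. It exists because $b(s)>0$. The map $f$ is monotone on each row, and for $t$ in row $k+1$ we have
\begin{equation}\label{eq:f}
a(t)<b(s)\iff t\le f(s),\qquad u(t)<b(s)\iff t<f(s).
\end{equation}

A \emph{thread} is a sequence $(s_k)_{k\ge k_0}$ with $s_k$ in row $k$. It is a \emph{lower} thread if $s_{k+1}\le f(s_k)$ for all $k$. A lower thread \emph{slips} at $k$ if $s_{k+1}<f(s_k)$, or if the south colour of $s_{k+1}$ differs from the north colour of $s_k$. An \emph{upper} thread has $s_{k+1}\ge f(s_k)$ for all $k$, and slips when the inequality is strict.

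\medskip\noindent\emph{No lower thread slips infinitely often.}
Suppose one does. Let $\beta_k$ be the maximum of $b(s_{k+1})$ and those values of $a$ in row $k+1$ that are below $b(s_k)$. Then
\[\beta_{k+1}<b(s_{k+1})\le\beta_k<b(s_k).\]
We show that each approximant $x$ of $\Phi$ satisfies $x(s_k)\le\beta_k$ for all $k$. This holds for $0$ and is preserved by suprema. Assume it for $x$, and let $y$ be the next approximant, which is a fixed point of the body.

At $s_{k+1}$, both $a$ and $b\imp x$ are at most $\beta_k$. If the thread slips at $k$, then either $u(s_{k+1})\le\beta_k$ by \eqref{eq:f}, or $S_c(s_{k+1})=0$ for the north colour $c$ of $s_k$. The second or third conjunct of the body then gives $y(s_k)\le\beta_k$. For any $k$, the first conjunct shows that $y(s_{k+1})\le\beta_{k+1}$ implies $y(s_k)\le\beta_k$. Working back from the next slip, we get $y(s_k)\le\beta_k$ for every $k$. Thus $\Phi(s_k)<b(s_k)$, a contradiction.

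\medskip\noindent\emph{No upper thread slips infinitely often.}
Suppose one does. We show that each approximant $x$ of $\Psi$ satisfies $x(s_k)\ge b(s_k)$ for all $k$. This holds for $1$ and is preserved by infima. Assume it for $x$, and let $y$ be the next approximant.

If the thread slips at $k$, then $a(s_{k+1})\ge b(s_k)$, and the second disjunct gives $y(s_k)\ge b(s_k)$. For any $k$ we have $u(s_{k+1})\ge b(s_k)$. So the first disjunct carries the inequality $y\ge b$ back from $s_{k+1}$ to $s_k$. Thus $\Psi(s_k)\ge b(s_k)$, a contradiction.

\medskip\noindent\emph{Eventually the rows match.}
Call two $f$-orbits equivalent if they eventually coincide. Since $f$ is monotone, the classes are linearly ordered. If there were infinitely many, there would be an infinite strictly monotone sequence of them. A thread that follows each in turn, slipping to the next once they have both appeared, would slip infinitely often. So there are finitely many classes. Choose representatives $o_1,\dots,o_m$.

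Suppose infinitely many rows contain an instant on none of these orbits. The orbit of each such instant eventually joins some $o_i$. Infinitely many of these instants give the same $i$ and lie on the same side of $o_i$. A thread can then follow $o_i$, slip to such an instant, follow $f$ back to $o_i$, and repeat forever. This is impossible.

So all late rows have exactly $m$ instants, and $f$ is the increasing bijection between consecutive ones. Each $o_i$ is a lower thread, so it meets only finitely many colour mismatches. The late rows therefore stack correctly. The part from one late row with white south side up to, but excluding, the next such row is the required rectangle.
\end{proof}

To pass to branching time, let $\psi$ be a future formula without $\dimp$. Obtain $\psi^\Diamond$ by replacing positive occurrences of $\X$ by $\Diamond$ and negative ones by $\Box$. Obtain $\psi^\Box$ by the opposite replacement.

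\begin{lemma}\label{lem:modal}
The formula $\psi$ is valid if and only if $(\nu z.\Diamond z)\imp\psi^\Diamond$ is valid, over crisp frames or over fuzzy frames.
\end{lemma}

\begin{proof}
A temporal countermodel to $\psi$ is also a crisp countermodel to the modal formula. Conversely, let $\psi$ be valid. In a fuzzy model, let $0\le d<V(\nu z.\Diamond z,t_0)$. Unfolding the fixed point gives a path $t_0,t_1,\dots$ whose edges all have weight above $d$. Put $V'(p,i)=V(p,t_i)$, and write $x\le_d y$ for $\min(x,d)\le y$.

The preorder $\le_d$ is preserved by suprema and infima. With respect to it, $\imp$ is antitone on the left and monotone on the right. Moreover $(r\imp y)\le_d y\le_d\min(r,y)$ when $r>d$. Induction on $\chi$, and on approximants at fixed points, now gives both
\[V(\chi^\Box,t_i)\le_d V'(\chi,i)\qquad\text{and}\qquad V'(\chi,i)\le_d V(\chi^\Diamond,t_i).\]
In the induction, each inequality is proved for any valuations that satisfy it on the variables occurring positively in $\chi$, and its reverse on those occurring negatively. Since $V'(\psi,0)=1$, we get $V(\psi^\Diamond,t_0)\ge d$. As $d$ was arbitrary, the modal formula is valid.
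\end{proof}

Corollary~\ref{cor:upper} and Lemmas~\ref{lem:honest}--\ref{lem:modal} give the following.

\begin{theorem}\label{thm:pi01}
Validity is $\Pi^0_1$-complete for future formulas, and for modal formulas over crisp or fuzzy frames. Hardness holds without co-implication. In particular, none of these logics is recursively axiomatisable, and there is no computable bound on the size of the quasimodels in Proposition~\ref{prop:finite}.
\end{theorem}

\section{The full temporal language}\label{sec:past}

With $\Y$ and $\dimp$, we can compare consecutive rows exactly, rather than only eventually.

\begin{theorem}\label{thm:pi12}
Validity for arbitrary temporal formulas is $\Pi^1_2$-complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:birel}, a formula is falsifiable exactly when there are a countable bi-relational model and a strategy for Eloise that wins every play from some position with claim $\varphi^-$. This is a $\Sigma^1_2$ statement.

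For hardness, let $K\subseteq\mathbb N$ be $\Sigma^1_2$. By the Kleene--Brouwer normal form \cite{Rogers}, there are linear orders $<_{k,Z}$ on $\mathbb N$, uniformly computable from $k$ and $Z\in2^{\mathbb N}$, such that $k\in K$ if and only if some $<_{k,Z}$ is a well-order.

\medskip\noindent\emph{The machine.}
Consider a nondeterministic Turing machine with a finite tape, which may insert a blank cell next to its head. It guesses $Z$ bit by bit and computes in a work zone that grows only at its right end. In a second zone it keeps one cell for each number considered so far, and at stage $i$ it inserts the cell for $i$ in the place prescribed by $<_{k,Z}$. The cells created in an infinite run are linearly ordered, and they are well-ordered exactly when $<_{k,Z}$ is a well-order.

Encode the machine by tiles in the usual way, using tiles with no south colour for inserted cells. Infinite runs then correspond to sequences of horizontally correct rows, starting from a fixed row, in which the south colours of each row spell the north colours of the previous one. Let $\chi_0$ be a crisp formula stating $\Y\en$ and all these requirements except the last.

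\medskip\noindent\emph{Matching rows.}
The crisp formula $[\psi<\chi]=\neg\neg(\chi\dimp\psi)$ expresses strict inequality, and $\chi$ occurs in it positively. Let
\[\chi_1=\G\bigl([\bot<a]\wedge[a<\top]\wedge(\en\vee[a<\X a])\bigr).\]
It says that $a$ lies in $(0,1)$ and increases strictly within each row.

A superscript $\leftarrow$ denotes the mirror image of one of our operators, with $\X$ and $\Y$ exchanged and with $\en$ and $\Y\en$ exchanged. Thus $\Max^{\leftarrow}$ is the maximum over the previous row. For crisp $P$ and $Q$, put
\[\mathsf{In}(P,Q)=\neg\,\nu x.\ P\wedge a\wedge\bigl[a<\Min(\neg Q\vee a\vee[a<\Max^{\leftarrow}x])\bigr].\]
By a \emph{$P$-value} we mean a value of $a$ at an instant satisfying $P$. We claim that $\mathsf{In}(P,Q)$ holds throughout row $j$ if and only if each $P$-value of row $j$ is a $Q$-value of row $j+1$.

On row $j$, the body of the fixed point depends on $x$ only through its maximum $M$ on that row. The $\Min$ subformula gives the least $Q$-value of row $j+1$ that is at least $M$, or $1$ if there is none. Call this $M'$. The body equals $a$ at the $P$-instants with $a<M'$, and is $0$ elsewhere.

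If a fixed point is nonzero on row $j$, then $M$ is a $P$-value and $M<M'$, so $M$ is not a $Q$-value. Conversely, suppose that $s$ is a $P$-instant of row $j$ and $a(s)$ is not a $Q$-value of row $j+1$. The function equal to $a(s)$ at $s$ and $0$ elsewhere is then below its image, so the greatest fixed point is nonzero at $s$. This proves the claim.

Now let
\[\chi_2=\G\bigwedge\nolimits_c\bigl(\mathsf{In}(N_c,S_c)\wedge\Min\mathsf{In}^{\leftarrow}(S_c,N_c)\bigr).\]
Given $\chi_0$ and $\chi_1$, this says that the non-inserted tiles of each row carry the same values of $a$ as the previous row, with matching colours. So $\chi_0\wedge\chi_1\wedge\chi_2$ holds exactly when the rows encode an infinite run and $a$ embeds the order of its cells in $(0,1)$. Every run has such an embedding, since its order is countable.

\medskip\noindent\emph{Well-ordering.}
Let $\Omega=\mu x.\G(a\vee(a\imp\X x))$. We claim that $\Omega(0)=1$ if and only if the values of $a$ at non-negative instants are well-ordered.

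If they are not, there are $0\le t_0<t_1<\cdots$ along which $a$ strictly decreases. By induction, each approximant $x$ satisfies $x(t)\le a(t_i)$ whenever $0\le t\le t_i$. Indeed, $x(t_i+1)\le a(t_{i+1})<a(t_i)$, so the formula under $\G$ has value at most $a(t_i)$ at $t_i$. Hence $\Omega(0)<1$.

Suppose instead that the values are well-ordered and $\Omega(0)<1$. Then some $t\ge0$ has $\Omega(t+1)<a(t)$. Choose one with $a(t)$ least. Unfolding $\Omega$ at $t+1$ gives $t'>t$ with $a(t')<a(t)$ and $\Omega(t'+1)<a(t')$, a contradiction.

Therefore $k\in K$ if and only if $\neg(\chi_0\wedge\chi_1\wedge\chi_2\wedge\neg[\Omega<\top])$ is not valid.
\end{proof}

\section{Concluding remarks}

The \textsc{pspace} bound for G\"odel temporal logic survives arbitrary alternation of fixed points, and the analogous branching-time logic has its classical complexity too. Unrestricted recursion through implication destroys both decidability and axiomatisability. The formulas $\Phi$ and $\Psi$ show how little is needed for this: one alternation each, with bound variables occurring only in consequents.

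Several intermediate questions remain open. We have not treated G\"odel $\mathsf{CTL}^*$, the alternation-free calculus with unrestricted implication, or implication-free blocks that mix $\X$ and $\Y$. For the temporal language with past but without co-implication, we know only that validity is $\Pi^0_1$-hard and in $\Pi^1_2$. Finally, we have not given a deductive calculus for the tame fragment.

\end{document}
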